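\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Iterated Schur transforms of Nevanlinna functions]
{Iterated Schur Transforms of Nevanlinna Functions:\\
Realizations and Asymptotics from Two Inner Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A57; Secondary 42C05, 30E05}
\keywords{Schur transformation, Nevanlinna function, realization,
compression, moment problem, orthogonal polynomials}

\begin{abstract}
Alpay, Dijksma, and Langer showed that the $p$-th Schur transform $n_p$
of a Nevanlinna function $n(z)=((A-z)^{-1}u,u)$ is realized by the
compression of $A$ to $\{u,Au,\dots,A^{p-1}u\}^\perp$, and that the
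asymptotic expansions of $n$ and $n_p$ differ in order by exactly $2p$.
We give a short proof. One resolvent vector of the compression is
written down explicitly. Its orthogonality to two polynomials gives the
fractional linear relation between $n$ and $n_p$ and the equivalence of
their expansions. No Schur complement and no recurrence for the
orthogonal polynomials is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Schur transformation for Nevanlinna functions at the point $\infty$
comes from the theory of the Hamburger moment problem, see
\cite[Lemma 3.3.6]{akh}. Its effect on operator representations was
determined by Alpay, Dijksma, and Langer in \cite{adl}. To describe
their result, let
\begin{equation}\label{real}
n(z)=\big((A-z)^{-1}u,u\big),\qquad z\in\mathbb C\setminus\mathbb R,
\end{equation}
with a self-adjoint operator $A$ in a Hilbert space $\calH$, and suppose
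that $n$ has an expansion $-s_0/z-s_1/z^2-\cdots$ of order $2p+1$ at
$\infty$ with an invertible Hankel matrix. The \emph{Schur transform} of
$n$ is
\begin{equation}\label{schur}
\widehat n(z)=-\frac{s_0}{n(z)}-z+\frac{s_1}{s_0},
\end{equation}
and $p$ such steps lead to a function $n_p$. The main theorem of
\cite{adl} (Theorem 5.1, with its polynomial form in Theorem 6.1)
realizes $n_p$ by the compression $D$ of $A$ to
$\{u,\dots,A^{p-1}u\}^\perp$ and expresses $n$ as a fractional linear
transform of $n_p$. It also shows that three kinds of asymptotic
expansions, and the corresponding domain conditions, pass from $n$ to
$n_p$ and back.

In \cite{adl} this is proved by inverting a block operator matrix,
estimating the entries of the inverse, and solving two Jacobi systems.
The shortest other route we know proceeds one step at a time. A Schur
complement gives the case $p=1$; for Jacobi matrices this is coefficient
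stripping, see \cite{gs}, \cite[Section 2.3]{dps}, and, recently,
\cite[Theorem 6.1]{seb}. Then one inverts an expansion at each step, and
multiplies out the $p$ coefficient matrices by means of the recurrences
for the polynomials $e_k$ and $d_k$ of first and second kind, see
\cite{akh} and \cite{dhs}.

The proof below does all $p$ steps at once and starts from $D$ instead
of $A$. If $n_p(z)=((D-z)^{-1}u_p,u_p)$, then $A-z$ maps the vector
$x=(D-z)^{-1}u_p$ to an explicit polynomial. By construction
$(x,u)=0$ and $(x,e_{p-1})=0$. The first of these equations is the
fractional linear relation. The second reads
\begin{equation}\label{prod}
\big(e_{p-1}\,n+d_{p-1}\big)\big(e_{p-1}\,n_p+b_{p-1}e_p\big)=-1,
\end{equation}
with a constant $b_{p-1}>0$. One factor is affine in $n$ and the other
in $n_p$, so a single reciprocal transfers all expansions in both
directions. These two inner products replace the block inversion, the
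recurrences, and the matrix product.

The formulas themselves are known. The fractional linear relation is
Nevanlinna's, see \cite{akh}. For Jacobi matrices, \eqref{prod} is a
form of the formula for the diagonal Green's function \cite{gs}, and of
the Khrushchev formula on the real line \cite{gv}. Division of a
quasi-orthogonal polynomial by a linear factor is a classical device
\cite[Chapter I]{akh}, and so is taking the reciprocal of an expansion.
Our contribution is the proof assembled from them, which we have not
found in the literature. It uses only the spectral theorem and the
integral representation of $n$, and no result of \cite{adl}.

Section \ref{prelim} fixes the notation, and Section \ref{main} contains
the main theorem and its proof. In Section \ref{first} we add short
proofs of the two companion results \cite[Theorems 3.1 and 4.2]{adl},
which concern a single step. The $u$--resolvent matrices and reproducing
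kernel spaces of \cite[Sections 7 and 8]{adl} are not treated.

\section{Asymptotic expansions and orthogonal polynomials}\label{prelim}

1. We write $\mathbf N_0$ for the class of Nevanlinna functions: $n$ is
holomorphic on $\mathbb C\setminus\mathbb R$, $n(z^*)=n(z)^*$, and
$\operatorname{Im}n(z)\ge0$ for $\operatorname{Im}z>0$. All limits are
taken for $z=iy$, $y\to\pm\infty$. For an integer $p\ge0$ the
assumptions considered in \cite{adl} are
\begin{align*}
(1_p)\quad n(z)&=-\frac{s_0}{z}-\dots-\frac{s_{2p}}{z^{2p+1}}
   +{\rm o}(z^{-2p-1}),\\
(2_p)\quad n(z)&=-\frac{s_0}{z}-\dots-\frac{s_{2p}}{z^{2p+1}}
   +{\rm O}(z^{-2p-2}),\\
(3_p)\quad n(z)&=-\frac{s_0}{z}-\dots-\frac{s_{2p+1}}{z^{2p+2}}
   +{\rm o}(z^{-2p-2}).
\end{align*}
The coefficients are real by symmetry, and each assumption implies
$(1_p)$.

Let $\calE_m$ be the set of functions $r+{\rm o}(z^{-m})$ with a real
rational function $r$. For a function tending to $0$, the assumptions
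$(1_p)$ and $(3_p)$ mean that it belongs to $\calE_{2p+1}$ and
$\calE_{2p+2}$, respectively; $(2_p)$ is the latter condition with
${\rm O}$ in place of ${\rm o}$. Two rules hold for ${\rm o}$ and
${\rm O}$ alike:
\begin{itemize}
\item[(a)] If $\alpha,\beta$ are real rational functions and $\alpha$
has exact order $z^\ell$ at $\infty$, then
$f\in\calE_m\iff\alpha f+\beta\in\calE_{m-\ell}$.
\item[(b)] If $m>0$ and $f$ has a finite non-zero limit, then
$f\in\calE_m\iff1/f\in\calE_m$.
\end{itemize}
The first is clear, and the second follows from $1/f-1/r=(r-f)/(fr)$.

\medskip
2. A function $n\in\mathbf N_0$ with $(1_0)$ has the form
$n(z)=\int(t-z)^{-1}d\sigma(t)$ with a finite positive measure $\sigma$
on $\mathbb R$, see \cite[Chapter III]{akh}. So it has a realization
\eqref{real}: take $\calH=L^2(\sigma)$, $u=1$, and for $A$ the
multiplication by $t$. In what follows \eqref{real} may be any
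realization; $\sigma$ is then the spectral measure of $A$ for the vector
$u$. The realization is \emph{minimal} if the vectors $(A-z)^{-1}u$ span
a dense subspace. The next lemma is the Hamburger--Nevanlinna theorem
\cite[Theorem 3.2.1]{akh}; we include the standard proof.

\begin{lemma}\label{hn}
The function \eqref{real} satisfies $(1_p)$ if and only if
$u\in\dom A^p$. In this case $s_\ell=\int t^\ell d\sigma(t)$ for
$0\le\ell\le2p$.
\end{lemma}

\begin{proof}
Let $u\in\dom A^k$, that is, $\int t^{2k}d\sigma<\infty$; this holds for
$k=0$. Then
\[
n(z)=-\sum_{\ell=0}^{2k}\frac1{z^{\ell+1}}\int t^\ell d\sigma(t)
+\frac{I(z)}{z^{2k+1}},\qquad
I(z)=\int\frac{t^{2k+1}}{t-z}\,d\sigma(t),
\]
and $I(z)\to0$ by dominated convergence. Thus $(1_k)$ holds with the
stated coefficients. If $(1_{k+1})$ holds too, then
$I(z)=-s_{2k+1}/z+{\rm O}(z^{-2})$, so
\[
y^2\operatorname{Re}I(iy)=\int\frac{y^2t^{2k+2}}{t^2+y^2}\,d\sigma(t)
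\]
stays bounded. Monotone convergence gives $u\in\dom A^{k+1}$, and the
lemma follows by induction.
\end{proof}

3. Let $p\ge1$, let $n$ satisfy $(1_p)$, and suppose that
$S_p=(s_{k+\ell})_{k,\ell=0}^p$ is invertible. Since $S_p$ is the Gram
matrix of $u,Au,\dots,A^pu$, we can \emph{identify a polynomial $f$ of
degree at most $p$ with the vector $f(A)u$}. In particular, $1$ is
identified with $u$. The difference quotient
$(R_zf)(t)=(f(t)-f(z))/(t-z)$ satisfies
\begin{equation}\label{div}
(A-z)R_zf=f-f(z)u.
\end{equation}

The polynomials $e_0,\dots,e_p$ of the first kind arise from
$1,t,\dots,t^p$ by orthonormalization. They are real, with leading
coefficients $\kappa_k>0$. The polynomials of the second kind are
$d_k(z)=(R_ze_k,u)$, so that
\begin{equation}\label{q}
\big((A-z)^{-1}u,e_k\big)=\int\frac{e_k(t)}{t-z}\,d\sigma(t)
=e_k(z)n(z)+d_k(z).
\end{equation}
Finally, $b_{k-1}:=\kappa_{k-1}/\kappa_k$. Thus $te_{k-1}-b_{k-1}e_k$
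has degree less than $k$, and $b_{k-1}=(Ae_{k-1},e_k)$ is the usual
Jacobi coefficient.

\section{Reduction by $p$ steps at once}\label{main}

We keep the assumptions just made. Let $\calH_p$ be the space of
polynomials of degree less than $p$ and $\calH_p'=\calH\ominus\calH_p$,
with orthogonal projections $P$ and $P'$. Consider the compressions
\[
A_0=PA|_{\calH_p},\qquad D=P'A|_{\calH_p'\cap\dom A},
\]
and the vector $u_p=P'Ae_{p-1}=b_{p-1}e_p$. As in \cite{adl}, put
\begin{gather*}
a_{00}(z)=\big((A_0-z)^{-1}u,u\big),\qquad
a_{11}(z)=\big((A_0-z)^{-1}e_{p-1},e_{p-1}\big),\\
a(z)=\big((A_0-z)^{-1}u,e_{p-1}\big),\qquad
\check r=a_{00}a_{11}-a^2.
\end{gather*}

\begin{theorem}\label{thm}
Let the function \eqref{real} satisfy $(1_p)$ for some $p\ge1$, and let
$\det S_p\ne0$. Then $D$ is self-adjoint, so that
$n_p(z):=((D-z)^{-1}u_p,u_p)$ belongs to $\mathbf N_0$, and the
following statements hold.
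\begin{enumerate}
\item[\rm(i)] On $\mathbb C\setminus\mathbb R$, with non-vanishing
denominators,
\begin{equation}\label{lft}
n=-\frac{d_{p-1}n_p+b_{p-1}d_p}{e_{p-1}n_p+b_{p-1}e_p}
=\frac{\check r\,n_p-a_{00}}{a_{11}n_p-1}.
\end{equation}
\item[\rm(ii)] For $j=1,2,3$ and $k\ge0$, the assumption $(j_{p+k})$ for
$n$ is equivalent to $(j_k)$ for $n_p$.
\item[\rm(iii)] For $k\ge0$, $u\in\dom A^{p+k}$ is equivalent to
$u_p\in\dom D^k$.
\item[\rm(iv)] The function $n_p$ is the $p$-th Schur transform of $n$.
Its realization by $D$ and $u_p$ is minimal if \eqref{real} is minimal.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $(j_p)$ implies $(1_p)$, statements (i)--(iii) contain all of
\cite[Theorems 5.1 and 6.1]{adl}; the assertion there that $n_p$
satisfies $(j_0)$ is the case $k=0$ of (ii). The first part of (iv) is
in \cite[Remarks 5.2 and 6.2]{adl}.
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{thm}}]
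Write $b=b_{p-1}$. For $x\in\dom D$ the number $(Ax,e_k)=(x,Ae_k)$ is
$0$ if $k<p-1$, and $(x,u_p)$ if $k=p-1$. Hence
\begin{equation}\label{AD}
Ax=Dx+(x,u_p)e_{p-1}.
\end{equation}
Also $Ah=A_0h+(h,e_{p-1})u_p$ for $h\in\calH_p$, and
$\dom A=\calH_p\oplus\dom D$. So $A_0\oplus D$ differs from $A$ by a
bounded symmetric operator, and $D$ is self-adjoint.

Fix a non-real $z$ and take $x=(D-z)^{-1}u_p$ in \eqref{AD}. We find
that $(A-z)x$ is the polynomial
\[
g(t)=b\,e_p(t)+n_p(z)\,e_{p-1}(t).
\]
Therefore, by \eqref{div},
\begin{equation}\label{key}
(D-z)^{-1}u_p=R_zg+g(z)(A-z)^{-1}u.
\end{equation}
The left-hand side is orthogonal to $u$ and to $e_{p-1}$. Moreover,
$(R_zg,e_{p-1})=1$, because $R_zg$ has the same degree and leading
coefficient as $e_{p-1}$. In view of \eqref{q}, the inner products of
\eqref{key} with $u$ and $e_{p-1}$ are
\begin{align}
0&=b\,d_p(z)+n_p(z)d_{p-1}(z)+g(z)\,n(z),\label{one}\\
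0&=1+g(z)\big(e_{p-1}(z)n(z)+d_{p-1}(z)\big).\label{two}
\end{align}

(i) By \eqref{two}, $g(z)\ne0$, and then \eqref{one} is the first
equality in \eqref{lft}. For the second we identify the coefficients.
Applying $P$ to \eqref{div} with $f=e_p$ and $f=e_{p-1}$ gives
\begin{align*}
e_p(z)(A_0-z)^{-1}u&=-R_ze_p,\\
(A_0-z)^{-1}e_{p-1}&=R_ze_{p-1}+e_{p-1}(z)(A_0-z)^{-1}u.
\end{align*}
Take again the inner products with $e_{p-1}$ and $u$. The first line
gives $ab\,e_p=-1$ and $a_{00}=ab\,d_p$. In particular
$((A_0-z)^{-1}e_{p-1},u)=a(z^*)^*=a(z)$, so the second line gives
$a_{11}=a\,e_{p-1}$ and $a=d_{p-1}+e_{p-1}a_{00}$, whence
$\check r=-a\,d_{p-1}$. Thus the second fraction in \eqref{lft} is the
first with numerator and denominator multiplied by $a\ne0$.

(ii) By \eqref{two}, which is \eqref{prod}, the functions
\[
F=z^p(e_{p-1}n+d_{p-1}),\qquad G=z^{-p}(e_{p-1}n_p+b\,e_p)
\]
satisfy $FG=-1$. Since $n_p\to0$, we have $G\to\kappa_{p-1}\ne0$. The
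rules (a) and (b) now give, for $m\ge0$ and with either ${\rm o}$ or
${\rm O}$,
\[
n\in\calE_{2p+m}\iff F\in\calE_{m+1}\iff G\in\calE_{m+1}
\iff n_p\in\calE_m.
\]
Take $m=2k+1$ for $j=1$ and $m=2k+2$ for $j=2,3$.

(iii) By Lemma \ref{hn}, this is the case $j=1$ of (ii).

(iv) For $p=1$ we have $e_0=1/\sqrt{s_0}$, $d_0=0$, and
$b_0e_1(z)=(z-s_1/s_0)/\sqrt{s_0}$. So \eqref{two} reads
$n\,(n_1+z-s_1/s_0)=-s_0$, that is, $n_1=\widehat n$. For $1\le k<p$
apply this case to the realization of $n_k$ in $\calH_k'$. The unit
vector $u_k/\|u_k\|=e_k$ lies in $\dom A$, its orthogonal complement in
$\calH_k'$ is $\calH_{k+1}'$, and the projection of $Ae_k$ onto this
complement is $u_{k+1}\ne0$. Hence the hypotheses hold, and
$n_{k+1}=\widehat n_k$. Finally, \eqref{key} gives
$(D-z)^{-1}u_p=g(z)P'(A-z)^{-1}u$ with $g(z)\ne0$, so minimality is
inherited.
\end{proof}

\section{The first Schur transform}\label{first}

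1. Let $u\ne0$, let $\widehat P$ be the orthogonal projection onto
$\widehat\calH=\{u\}^\perp$, and let
$\widehat A=\widehat PA|_{\widehat\calH\cap\dom A}$. If only $(1_0)$ is
assumed, $u$ need not lie in $\dom A$ and Theorem \ref{thm} does not
apply. This case is the subject of \cite[Theorem 3.1]{adl}. As $s_1$
need not exist, we allow any real constant $c$ in place of $s_1/s_0$ in
\eqref{schur}.

\begin{theorem}\label{weak}
Let $n$ be given by \eqref{real} with $u\ne0$, and let
$\widehat n(z)=-s_0/n(z)-z+c$, where $s_0=\|u\|^2$ and $c\in\mathbb R$.
Then $\widehat A$ is self-adjoint, and for non-real $z,z_0$
\begin{equation}\label{gen}
\widehat n(z)=\widehat n(z_0)^*+(z-z_0^*)
\big((\widehat A-z_0)(\widehat A-z)^{-1}\widehat v,\widehat v\big),
\end{equation}
where $\widehat v=\|u\|\,n(z_0)^{-1}\widehat P(A-z_0)^{-1}u$. If
$\widehat n$ satisfies $(1_0)$, then $u\in\dom A$ and
$\widehat n(z)=((\widehat A-z)^{-1}\widehat u,\widehat u)$ with
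$\widehat u=\widehat PAu/\|u\|$.
\end{theorem}

\begin{remark}
The self-adjointness of $\widehat A$ is a special case of Stenger's
lemma \cite{st}. The vector $v_z$ in the proof is, up to sign, the
right-hand side of \eqref{key} for $p=1$, written in a form that
requires no moments beyond $s_0$.
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{weak}}]
Put $r_z=(A-z)^{-1}u$. The resolvent identity gives
$(z-z_0^*)(r_z,r_{z_0})=n(z)-n(z_0)^*$; in particular $n(z)\ne0$. So for
$f\in\widehat\calH$ we can choose $\lambda$ such that
$x=(A-z)^{-1}f-\lambda r_z$ is orthogonal to $u$, and then
$(\widehat A-z)x=f$. Thus $\widehat A$ is symmetric and
$\widehat A\pm i$ are onto. Its domain is dense: if $f=(\widehat A-i)x$
is orthogonal to it, then $0=\operatorname{Im}(f,x)=-\|x\|^2$. Hence
$\widehat A$ is self-adjoint.

Let
\[
v_z=\frac{\|u\|}{n(z)}\widehat Pr_z=\frac{\|u\|}{n(z)}\,r_z-\frac u{\|u\|},
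\qquad\text{so that }v_{z_0}=\widehat v.
\]
Then $v_z-\widehat v\in\dom\widehat A$ and
$(\widehat A-z)(v_z-\widehat v)=(z-z_0)\widehat v$, which means
$v_z=(\widehat A-z_0)(\widehat A-z)^{-1}\widehat v$. Now \eqref{gen}
follows from
\[
(z-z_0^*)(v_z,\widehat v)
=s_0\,\frac{n(z)-n(z_0)^*}{n(z)n(z_0)^*}-(z-z_0^*)
=\widehat n(z)-\widehat n(z_0)^*.
\]

If $\widehat n$ satisfies $(1_0)$, then
$-s_0/(zn)=1-c/z+\widehat n/z$ belongs to $\calE_2$. By (a) and (b), $n$
satisfies $(1_1)$, with $s_1=cs_0$, and so $u\in\dom A$. If
$\det S_1\ne0$, the last claim is Theorem \ref{thm}\,(iv) for $p=1$.
Otherwise $Au=cu$, and both $\widehat n$ and $\widehat u$ vanish.
\end{proof}

2. We close with \cite[Theorem 4.2]{adl}. The orthogonality of the
polynomials of the second kind was studied by Sherman \cite{sh}, and the
use of the map $T$ below as an isometry is an idea found in \cite{gr}.

\begin{theorem}\label{pol}
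Under the assumptions of Theorem {\rm\ref{thm}} put $a_0=s_1/s_0$. For
$0\le k<p$ the polynomials of first and second kind of the Schur
transform $\widehat n$ are
\begin{align*}
\widehat e_k(z)&=\frac{d_{k+1}(z)}{\sqrt{s_0}},\\
\widehat d_k(z)&=\frac{(z-a_0)d_{k+1}(z)-s_0e_{k+1}(z)}{\sqrt{s_0}}
=\frac{(R_ze_{k+1},t-a_0)}{\sqrt{s_0}}=b_0(R_ze_{k+1},e_1).
\end{align*}
\end{theorem}

\begin{proof}
Put $(Tf)(z)=(R_zf,e_0)$. We have $\widehat P1=0$, $T1=0$, and for
$\deg f<p$
\[
\widehat P(tf)=\widehat A\widehat Pf+(f,e_0)\widehat u,\qquad
T(tf)(z)=z\,(Tf)(z)+(f,e_0).
\]
By induction on the degree, $\widehat Pf=(Tf)(\widehat A)\widehat u$ for
$\deg f\le p$. In particular the vectors
$d_{k+1}(\widehat A)\widehat u/\sqrt{s_0}=e_{k+1}$ are orthonormal. As
$d_{k+1}$ has degree $k$ and a positive leading coefficient, this proves
the formula for $\widehat e_k$.

By \eqref{q}, $z(e_{k+1}n+d_{k+1})\to-(u,e_{k+1})=0$. Since
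$zn\to-s_0$, it follows that $d_{k+1}/n=-e_{k+1}+{\rm o}(1)$. By
\eqref{q} for $\widehat n$, we have
$\widehat d_k=-\widehat e_k\widehat n+{\rm o}(1)$, and hence
\[
\sqrt{s_0}\,\widehat d_k
=d_{k+1}\Big(\frac{s_0}n+z-a_0\Big)+{\rm o}(1)
=(z-a_0)d_{k+1}-s_0e_{k+1}+{\rm o}(1).
\]
The last remainder is a polynomial, so it is zero. The other two
expressions follow from \eqref{div} and $b_0e_1=(t-a_0)/\sqrt{s_0}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{akh} N.\,I. Akhiezer, \emph{The Classical Moment Problem and
Some Related Questions in Analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{adl} D. Alpay, A. Dijksma, and H. Langer, \emph{The Schur
transformation for Nevanlinna functions: operator representations,
resolvent matrices, and orthogonal polynomials}, Oper. Theory Adv. Appl.
\textbf{190} (2009), 27--63. Statement numbers refer to arXiv:0711.4236.

\bibitem{dps} D. Damanik, A. Pushnitski, and B. Simon, \emph{The
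analytic theory of matrix orthogonal polynomials}, Surv. Approx. Theory
\textbf{4} (2008), 1--85; arXiv:0711.2703.

\bibitem{dhs} V. Derkach, S. Hassi, and H. de Snoo, \emph{Truncated
moment problems in the class of generalized Nevanlinna functions}, Math.
Nachr. \textbf{285} (2012), 1741--1769; arXiv:1101.0162.

\bibitem{gs} F. Gesztesy and B. Simon, \emph{$m$-Functions and inverse
spectral analysis for finite and semi-infinite Jacobi matrices}, J.
Anal. Math. \textbf{73} (1997), 267--297.

\bibitem{gr} R. Groux, \emph{Sur une mesure rendant orthogonaux les
polyn\^omes secondaires}, C. R. Math. Acad. Sci. Paris \textbf{345}
(2007), 373--376.

\bibitem{gv} F.\,A. Gr\"unbaum and L. Vel\'azquez, \emph{A
generalization of Schur functions: applications to Nevanlinna functions,
orthogonal polynomials, random walks and unitary and open quantum
walks}, Adv. Math. \textbf{326} (2018), 352--464; arXiv:1702.04032.

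\bibitem{seb} A. Sebbar, \emph{R-functions, Darboux transformations, and
the universality of spectral surgery}, arXiv:2612.09056 (2026).

\bibitem{sh} J. Sherman, \emph{On the numerators of the convergents of
the Stieltjes continued fractions}, Trans. Amer. Math. Soc. \textbf{35}
(1933), 64--87.

\bibitem{st} W. Stenger, \emph{On the projection of a selfadjoint
operator}, Bull. Amer. Math. Soc. \textbf{74} (1968), 369--372.

\end{thebibliography}

\end{document}
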